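\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}

\title{Connecting the colorings of a sparse random graph,\\ one palette at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_q$ be the graph whose vertices are the proper $q$-colorings of $G_{n,m}$, $m=dn/2$, two colorings being adjacent when they differ at exactly one vertex. Anastos, Frieze and Pegden proved that w.h.p.\ one component of $H_q$ contains almost all colorings if $q\geq cd/\log d$, $c>3/2$ and $d$ is large. We give a short, self-contained proof. It works for every constant $c>1$ and shows that $H_q$ is connected, as was first proved by Anastos and Frieze. The paths it constructs change each vertex a number of times that is bounded in terms of $c$ alone.
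\end{abstract}

\section{Introduction}\label{intro}
This note concerns the set $\Omega_q$ of proper colorings of $G_{n,m}$ with colors from $[q]$, where $m=dn/2$ and $d$ is a large constant. A \emph{move} changes the color of one vertex and keeps the coloring proper. Let $H_q$ be the graph on $\Omega_q$ in which two colorings are adjacent when they are one move apart. We write w.h.p.\ for ``with probability tending to 1 as $n\to\infty$'', and $A\approx B$ when $A/B\to1$ as $d\to\infty$. Logarithms are natural.

Statistical physics predicts a clustering transition at $q\approx d/\log d$, above which a single component dominates $H_q$; see Zdeborov\'a and Krz\c{a}ka{\l}a \cite{ZK}. Anastos, Frieze and Pegden \cite{AFP} proved that w.h.p.\ one component contains almost all of $\Omega_q$ when $q\geq cd/\log d$, $c>3/2$ and $d$ is large. Their theorem is contained in the case $t=2$ of the following.

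\begin{theorem}\label{th1}
Fix an integer $t\geq1$ and a constant $c>1+1/t$, and let $d$ be a sufficiently large constant. Then w.h.p., for every $q\geq cd/\log d$, the graph $H_q$ is non-empty and connected, and its diameter is at most $2(t+1)n$.
\end{theorem}

Every $c>1$ is covered by some $t$. For rigorous results on clustering and freezing below $d/\log d$, see Achlioptas and Coja-Oghlan \cite{AC} and Molloy \cite{M}.

The proof in \cite{AFP} relies on the planting theorem of Bapst, Coja-Oghlan and Efthymiou \cite{BCE} and on the asymptotic value of the chromatic number. The closest work to ours is by Anastos and Frieze \cite{AF}, who removed both ingredients. They proved connectivity for $q\geq(1+\e_d)d/\log d$ with an explicit $\e_d\to0$, and they also treated hypergraphs. With a few more colors they obtained a linear bound on the diameter, with a constant that grows with $d$. They first reach a greedy coloring, and then join two greedy colorings by induction on the color classes, repairing the coloring after each class with the path-lifting argument of Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}. Their estimate for the random graph uses a bound on the independence number and a case analysis of the sizes of the classes.

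Our proof differs in three ways. First, the target coloring is built on a partition of $[n]$ into $t$ blocks, chosen before the graph is seen. This replaces the induction on greedy colorings by $t$ applications of one lemma. Second, that lemma moves each vertex at most once, so a single choice of color replaces the path lifting. Third, one union bound over all partial colorings replaces the analysis of class sizes.

Several ideas are borrowed. Re-coloring greedily until a small sparse set remains, and using free colors to install a target, come from \cite{AFP}, which builds on the analysis of greedy coloring by Shamir and Upfal \cite{SU}. A union bound over all greedy outcomes, combined with convexity, appears in \cite{AF}. The induction in Lemma \ref{compress} is a simple case of the look-ahead argument of Bousquet and Perarnau \cite{BP}, and Lemma \ref{random}(ii) is a standard estimate, see \cite{JLR}. We prove everything that we use.

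Here is the argument for $c>3/2$. Split the vertices into halves $X_1,X_2$ and the colors into three palettes $P_1,P_2,P_3$, each a little larger than $d/(2\log d)$. We will show that any coloring of a random graph of average degree $\D$ can be pushed into any palette a little larger than $\D/\log\D$. So we can push the whole graph into $P_2\cup P_3$, and then give $X_1$ a fixed coloring from the vacated palette $P_1$. As $X_2$ induces average degree about $d/2$, we can next push it into $P_3$, and then give it a fixed coloring from $P_2$. The result does not depend on where we started.

\section{Re-coloring into a Palette}
All colorings below are proper, and a \emph{palette} is a set of colors. To \emph{compress} a coloring into a palette $P$ is to turn it, by a sequence of moves in which no vertex is moved twice, into a coloring that uses only colors from $P$. Every move of such a sequence assigns a color from $P$. Call a graph \emph{$r$-compressible} if each of its colorings, with any number of colors, can be compressed into each palette of size at least $r$. Such a graph is $r$-colorable, since we may start with all colors distinct.

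We need two properties of the binomial random graph. Fix $\e>0$, let $\D$ be a constant that is sufficiently large in terms of $\e$, and put
\begin{equation}\label{kb}
k=\left\lceil\frac{(1+\e)\D}{\log\D}\right\rceil,\qquad b=\left\lceil\frac{3\D}{\log^2\D}\right\rceil.
\end{equation}

\begin{lemma}\label{random}
If $p\leq\D/n$, then with probability $1-O(1/n)$ the graph $G_{n,p}$ has the following properties.
\begin{enumerate}[(i)]
\item If $U,V_1,\dots,V_k$ are disjoint vertex sets and each vertex of $U$ has a neighbor in every $V_i$, then $|U|<n/\log^2\D$.
\item Every non-empty vertex set $W$ with $|W|<n/\log^2\D$ spans fewer than $b|W|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix disjoint sets $U,V_1,\dots,V_k$ with $|U|\geq n/\log^2\D$. The events ``$u$ has a neighbor in $V_i$'', for $u\in U$ and $i\in[k]$, depend on disjoint sets of pairs. They all occur with probability
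\[
\prod_{i=1}^k\left(1-(1-p)^{|V_i|}\right)^{|U|}
\leq\exp\left\{-|U|\sum_{i=1}^k(1-p)^{|V_i|}\right\}
\leq\exp\left\{-|U|k(1-p)^{n/k}\right\},
\]
by the AM--GM inequality and $\sum_i|V_i|\leq n$. For large $n$ we have $(1-p)^{n/k}\geq\frac12e^{-\D/k}\geq\frac12\D^{-1/(1+\e)}$. There are at most $(k+2)^n$ choices for the sets, so (i) fails with probability at most
\[
\exp\left\{n\log(k+2)-\frac{n\D^{\e/(1+\e)}}{2\log^3\D}\right\}\leq e^{-n}.
\]

(ii) Let $1\leq w<n/\log^2\D$. Then $x=\frac{ew\D}{2bn}\leq\frac e6<\frac12$, and so $x^b\leq 2^{2-b}x^2$. The probability that some set of size $w$ spans at least $bw$ edges is at most
\[
\binom nw\binom{\binom w2}{bw}p^{bw}
\leq\left(\frac{en}{w}\,x^b\right)^w
\leq\left(\frac wn\cdot\frac{e^3\D^2}{b^22^b}\right)^w
\leq\left(\frac wn\right)^w\leq\frac{w2^{1-w}}{n}.
\]
The sum of these bounds over $w$ is at most $4/n$.
\end{proof}

\begin{lemma}\label{compress}
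An $n$-vertex graph $G$ with properties (i) and (ii) is $(k+4b)$-compressible.
\end{lemma}

\begin{proof}
Take any coloring of $G$, and choose disjoint subsets $Q,R$ of the given palette with $|Q|=k$ and $|R|=4b$. As long as some vertex with a color outside $Q$ can be moved to a color in $Q$, make such a move. When this stops, let $U$ be the set of vertices with colors outside $Q$. Each vertex of $U$ has not yet been moved, and has a neighbor of every color in $Q$. Thus $|U|<n/\log^2\D$ by (i).

No color of $R$ occurs outside $U$, so it suffices to compress the coloring of $G[U]$ into $R$. We show that this can be done for $G[W]$, for every $W\subseteq U$, by induction on $|W|$. The empty set is trivial. Otherwise (ii) gives a vertex $v\in W$ with fewer than $2b$ neighbors in $W$. Take a sequence of moves that compresses the coloring of $G[W\setminus\{v\}]$ into $R$. Each of these neighbors has at most two colors in the course of the sequence. Hence some color of $R$ never appears on any of them. Give $v$ that color first, if it does not have it already, and then carry out the sequence.
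\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{th1}:}
Fix a partition of $[n]$ into blocks $X_1,\dots,X_t$, each of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$, and let
\[
r=\left\lfloor\frac{cd}{(t+1)\log d}\right\rfloor.
\]
We claim that w.h.p.\ $G_{n,m}$ satisfies:
\begin{equation}\label{blocks}
\text{for $1\leq j\leq t$, every union of $j$ blocks induces a $jr$-compressible graph.}
\end{equation}
Choose $\e>0$ with $1+\e<ct/(t+1)$, and consider first $G_{n,p}$ with $p=d/(n-1)$. A union of $j$ blocks induces a copy of $G_{N,p}$ with $N=jn/t+O(1)$, and $p\leq\D/N$ for $\D=jd/t+1$ and large $n$. For this $\D$, the parameters in \eqref{kb} satisfy
\[
k+4b\approx(1+\e)\,\frac{jd}{t\log d},\qquad\text{whereas}\qquad
jr\approx\frac{ct}{t+1}\cdot\frac{jd}{t\log d}.
\]
So $k+4b\leq jr$ for large $d$. There are fewer than $2^t$ unions, and Lemmas \ref{random} and \ref{compress} show that \eqref{blocks} fails in $G_{n,p}$ with probability $O(1/n)$. The number of edges of $G_{n,p}$ is binomial with mean $m$, so by Stirling's formula it equals $m$ with probability $\Omega(n^{-1/2})$. Conditioning on this event, we see that \eqref{blocks} fails in $G_{n,m}$ with probability $O(n^{-1/2})$, as required.

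Now assume \eqref{blocks} and let $q\geq cd/\log d$. Choose disjoint palettes $P_1,\dots,P_{t+1}\subseteq[q]$ of size $r$. By \eqref{blocks} with $j=1$, each $X_i$ can be colored from $P_i$. Together these colorings form a target $\tau\in\Omega_q$.

Start from any $\sigma\in\Omega_q$ and perform the following two steps for $i=1,\dots,t$. At the start of round $i$, the current coloring agrees with $\tau$ on $X_1\cup\dots\cup X_{i-1}$.
\begin{description}
\item[A:] Compress the coloring of $X_i\cup\dots\cup X_t$ into $P_{i+1}\cup\dots\cup P_{t+1}$, using \eqref{blocks} with $j=t-i+1$. These moves are valid in the whole graph, because the earlier blocks use only colors from $P_1\cup\dots\cup P_{i-1}$.
\item[B:] No vertex now has a color from $P_i$. Give the vertices of $X_i$ their colors under $\tau$, one at a time. These moves are valid because $\tau$ is proper.
\end{description}
After round $t$ we have reached $\tau$. Each vertex has been moved at most $t$ times in Steps A and once in a Step B. Thus every $\sigma\in\Omega_q$ is within distance $(t+1)n$ of $\tau$ in $H_q$, and Theorem \ref{th1} follows.\qed

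\end{document}
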